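\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}

\title{Blow-down for the Landau-Coulomb equation\\ from $L^1$ stability and entropy dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gualdani and Winter proved that the Landau-Coulomb equation flattens a bump of mass $\delta^\alpha$ and temperature $\delta$, placed on top of a Maxwellian, in a time of order one when $\frac14<\alpha<\frac12$. We give a short proof of their theorem. It covers every $\alpha>0$ and improves their bound $\delta^{\alpha-1/4}$ to the optimal $\delta^\alpha$. The perturbation stays small in a weighted $L^1$ norm, the entropy dissipation supplies an early time at which it is small in $L^2$, and Nash's argument does the rest.
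\end{abstract}

\section{Introduction}

The subject of this paper is the relaxation of a concentrated bump under the spatially homogeneous Landau-Coulomb equation
\begin{equation}\label{eq:LC}
\partial_tF=Q(F,F),\qquad F(0,v)=F_{in}(v),\qquad v\in\R^3 .
\end{equation}
The collision operator is
\begin{equation}\label{eq:Q}
Q(F,G)=\nabla\cdot\big(A[F]\nabla G-G\nabla a[F]\big)=A[F]:\nabla^2G+FG,
\end{equation}
with coefficients
\[
A[F](v)=\frac1{8\pi}\int_{\R^3}\frac{\Pi(v-w)}{|v-w|}F(w)\ud w,\qquad
\Pi(z)=\operatorname{Id}-\frac{z\otimes z}{|z|^2},\qquad a[F]=\operatorname{Tr}A[F].
\]
The two forms of $Q$ agree because $\nabla\cdot A[F]=\nabla a[F]$ and $-\Delta a[F]=F$.

Guillen and Silvestre \cite{GS} showed that the Fisher information decreases along \eqref{eq:LC}, and deduced that smooth solutions are global. To see how the equation removes a concentration, Gualdani and Winter \cite{GW} considered the data
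\begin{equation}\label{eq:data}
F_{in}=\M+\delta^\alpha\M_\delta,\qquad
\M_\theta(v)=(2\pi\theta)^{-3/2}e^{-|v|^2/(2\theta)},\qquad \M=\M_1 .
\end{equation}
For $\alpha<\frac12$ the bump is supercritical: its $L^{3/2}$ norm diverges as $\delta\to0$, so the perturbative results of \cite{CM,GGL} do not apply. In \cite{GW} the solution is written as
\begin{equation}\label{eq:E}
F=\M+E+f,\qquad E(t,v)=\delta^\alpha e^{2\M(0)t}\M_{\delta+2c_0t}(v),\qquad c_0=\tfrac13\M(0),
\end{equation}
and $f$ is split into two parts that solve a coupled system on two scales. For $\alpha\in(\frac14,\frac12)$, this shows that $E+f$ is $O(\delta^{\alpha-1/4})$ at time $t^*=\frac12$ in the norm
\[
\|g\|_{L^2_\M}^2=\int_{\R^3}g^2\M^{-1}\ud v .
\]
Afterwards $F$ converges, at a stretched exponential rate, to the Maxwellian with the mass and energy of $F_{in}$,
\[
\M_{eq}=\rho\,\M_\theta,\qquad \rho=1+\delta^\alpha,\qquad \theta=\frac{1+\delta^{1+\alpha}}{1+\delta^\alpha}.
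\]

More recently, the production of Fisher information has been used to prove regularity at positive times for data with bounded entropy and moments, by Desvillettes, Golding, Gualdani and Loher \cite{DGGL}, Ji \cite{Ji} and Xu \cite{Xu}. These results are far more general, and they rest on the calculus of \cite{GS} for the time derivative of the Fisher information. We use none of them. For the data \eqref{eq:data}, the $H$-theorem turns out to be enough.

We prove the following statement. Since $\delta^\alpha\le\delta^{\alpha-1/4}$, it contains Theorem 1.1 of \cite{GW}.

\begin{theorem}\label{thm:main}
Let $\alpha>0$, $t^*=\frac12$ and $\tau=\delta^\alpha\log(1+\delta^{-3/2})$. There is $\delta_0\in(0,\frac12)$ such that, for $0<\delta<\delta_0$, the problem \eqref{eq:LC}, \eqref{eq:data} has a unique global smooth solution $F=\M+E+f$, with $E$ as in \eqref{eq:E}, and
\begin{align}
\|(E+f)(t)\|_{L^1}&\le C\delta^\alpha, && 0\le t\le1,\label{eq:main1}\\
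\|(E+f)(t)\|_{L^2_\M}&\le C\delta^\alpha t^{-3/4}, && 2\tau\le t\le1.\label{eq:main2}
\end{align}
Moreover $2\tau\le t^*$, so that $\|(E+f)(t^*)\|_{L^2_\M}\le C\delta^\alpha$, and for some $\lambda_0>0$
\begin{equation}\label{eq:main3}
\|F(t)-\M_{eq}\|_{L^2}\le C\delta^\alpha e^{-\lambda_0t^{2/3}},\qquad t\ge t^*.
\end{equation}
\end{theorem}

\begin{remark}
The constants $C,c,\lambda_0>0$ are absolute, and only $\delta_0$ depends on $\alpha$. The values of $C$ and $c$ are not the same at each occurrence. Integrals without a domain are over $\R^3$, and $\jap v=(1+|v|^2)^{1/2}$.
\end{remark}

\begin{remark}
The power $\delta^\alpha$ in \eqref{eq:main1} and \eqref{eq:main2} is optimal, because $\delta^\alpha=\int(E+f)\le\|E+f\|_{L^2_\M}$. The explicit function $E$ satisfies both bounds, and hence so does $f$. The finer estimates on the two parts of $f$ in \cite[Lemma 5.1]{GW} are not part of the theorem there, and we do not reprove them.
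\end{remark}

The main observation is that the reaction term $F^2$ is harmless in $L^1$. The perturbation therefore stays of size $\delta^\alpha$ in that norm however concentrated it is, and we never have to follow the bump on its own scale. The other tools are known. They are Kato's inequality \cite{Kato}, the explicit form of the coefficients for radial functions (see \cite{GG}), Nash's smoothing argument \cite{Nash}, and Desvillettes' entropy dissipation estimate \cite{D}, whose radial case we prove in a few lines. Restarting an energy estimate at a time selected by the dissipation is Leray's idea; for related arguments on \eqref{eq:LC}, see \cite{DHJ,DGGL}.

We quote two theorems, both of which \cite{GW} quotes for the same purposes. The first \cite{GS} gives the existence of $F$, and no constant from it enters our bounds. The second \cite{CM} gives the decay after $t^*$, when the bump has already disappeared.

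\section{Setup and plan of the proof}

\subsection{The equation for the perturbation}

Put $m=\delta^\alpha$ and $u=F-\M=E+f$. We take $\delta_0$ so small that $\tau\le\frac14$ and $m$ is below a small absolute constant. Since $Q(\M,\M)=0$,
\begin{equation}\label{eq:u}
\partial_tu=Q(F,u)+S,\qquad S=Q(u,\M)=A[u]:\nabla^2\M+u\M,\qquad u(0)=m\M_\delta .
\end{equation}
We measure $u$ by
\[
N(t)=\int|u|\,W^{3/4}\ud v,\qquad y(t)=\int u^2\,W\ud v,\qquad W(v)=\cosh\frac{|v|^2}2 .
\]
The weight $W$ is comparable to $\M^{-1}$, so $y$ is comparable to $\|u\|_{L^2_\M}^2$. Unlike $\M^{-1}$, it has a vanishing Hessian at the origin, where $A[F]$ is large.

The proof has three steps. We show that $N\le Cm$ on $[0,1]$ (Lemma \ref{lem:L1}), that $y(t_0)\le Cm^{1/2}$ for some $t_0<\tau$ (Lemma \ref{lem:good}), and that $y\le Cm^2(t-t_0)^{-3/2}$ on $(t_0,1]$ (Lemma \ref{lem:Nash}).

\subsection{Preliminaries}

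Here are the two quoted results. The normalization of $Q$ in the references differs from ours by a constant factor in time.

\begin{theorem}[{\cite[Theorem 1.2 and Section 2]{GS}}]\label{thm:GS}
If $F_{in}$ is positive, continuous and bounded by a Maxwellian, then \eqref{eq:LC} has a global classical solution $F>0$. It is bounded on bounded time intervals, and it is smooth and in the Schwartz class locally uniformly in $t>0$. It is unique among solutions with finite mass and energy that are bounded on bounded time intervals.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1 and Section 5]{CM}}]\label{thm:CM}
There are $\eta_0,\lambda,C>0$ with the following property. If $F_{in}\ge0$ has the mass, momentum and energy of $\M$, and $\eta:=\|e^{|v|^2/8}(F_{in}-\M)\|_{L^2}<\eta_0$, then the solution of \eqref{eq:LC} satisfies $\|F(t)-\M\|_{L^2}\le C\eta\,e^{-\lambda t^{2/3}}$ for all $t\ge0$.
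\end{theorem}

Theorem \ref{thm:CM} is the spatially homogeneous case of the cited result, with $\gamma=-3$, $s=2$ and $\kappa=\frac18$. It concerns weak solutions in a weighted energy class, which includes smooth solutions with the decay \eqref{eq:qual} below.

From now on, $F$ is the solution of \eqref{eq:LC}, \eqref{eq:data} given by Theorem \ref{thm:GS}. It is radial by uniqueness, and conservation of mass and energy gives $\int\jap v^2F\le8$. All our bounds on the coefficients come from the next lemma.

\begin{lemma}\label{lem:coef}
Let $G\ge0$ be radial and let $\omega(v)=|v|^2\jap v^{-3}$. Then $a[G]$ is nonincreasing in $|v|$, and
\begin{equation}\label{eq:coef}
a[G](v)\le\frac{\|G\|_{L^1}}{4\pi|v|},\qquad
\frac{\omega(v)}{12\pi}\int\omega G\ud w\;\le\;A[G](v)\,v\cdot v\;\le\;\frac1{8\pi}\int|w|\,G\ud w .
\end{equation}
\end{lemma}

\begin{proof}
The claims on $a[G]$ follow from Newton's formula $a[G](v)=\frac1{4\pi}\int G(w)/\max(|v|,|w|)\ud w$. Since $\Pi(v-w)v=\Pi(v-w)w$, we have $A[G]v\cdot v=\int K(v,w)G(w)\ud w$ with
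\begin{equation}\label{eq:K}
K(v,w)=\frac{|\Pi(v-w)v|^2}{8\pi|v-w|}=\frac{|v\times w|^2}{8\pi|v-w|^3}\le\frac{|v||w|}{8\pi|v-w|}.
\end{equation}
The upper bound is now the estimate on $a$ applied to $|w|G(w)$. For the lower bound, use $|v-w|\le\jap v\jap w$ in the denominator and note that $|v\times w|^2$ has mean $\frac23|v|^2|w|^2$ over the directions of $w$.
\end{proof}

Applied to $G=|u|$, the lemma bounds the source term in \eqref{eq:u}:
\begin{equation}\label{eq:S}
|S|\le C\|u\|_{L^1}\,|v|^{-1}\jap v^2\M+|u|\M .
\end{equation}

We also record that the weighted integrals below are finite. On a bounded time interval $F$ and $A[F]$ are bounded, and $Q(F,\M)=(A[F]v\cdot v-a[F]+F)\M\le L\M$ for some $L$. The maximum principle for $\partial_t-Q(F,\cdot)$ gives $F\le e^{Lt}\|F_{in}/\M\|_{L^\infty}\M$. Interpolating on unit balls with the bounds on higher derivatives, we obtain
\begin{equation}\label{eq:qual}
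F=O(\M)\ \text{ locally uniformly in }t\ge0,\qquad
|\nabla F|+|\nabla^2F|=O(\M^{9/10})\ \text{ locally uniformly in }t>0 .
\end{equation}
These bounds depend on $\delta$. They only serve to justify differentiation under the integral sign, integration by parts and continuity at $t=0$.

One computation yields both the $L^1$ and the $L^2$ estimate.

\begin{lemma}\label{lem:Phi}
Let $\Phi\ge0$ be smooth with $\Phi(0)=0$, and let $0<\kappa\le1$. Then, for $t>0$,
\begin{equation}\label{eq:Phi}
\frac{\mathrm d}{\mathrm dt}\int\Phi(u)W^\kappa
\le\int\Big(C\Phi(u)-\Phi''(u)\,A[F]\nabla u\cdot\nabla u+F\big(u\Phi'(u)-\Phi(u)\big)+\Phi'(u)S\Big)W^\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Write $A=A[F]$ and $a=a[F]$. By \eqref{eq:u} and the second form of \eqref{eq:Q},
\[
\partial_t\Phi(u)=Q(F,\Phi(u))-\Phi''(u)\,A\nabla u\cdot\nabla u+F\big(u\Phi'(u)-\Phi(u)\big)+\Phi'(u)S .
\]
By the first form of \eqref{eq:Q},
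\[
\int Q(F,\Phi(u))\,W^\kappa=\int\Phi(u)\big(A:\nabla^2W^\kappa+2\nabla a\cdot\nabla W^\kappa\big).
\]
Now $W^\kappa=\psi(x)$ with $x=|v|^2/2$ and $\psi=\cosh^\kappa$. We have $0\le\psi'=\kappa\psi\tanh x\le|v|\psi$ and $0\le\psi''\le\psi$. Lemma \ref{lem:coef} therefore gives
\[
A:\nabla^2W^\kappa+2\nabla a\cdot\nabla W^\kappa=\psi'\,(a+2v\cdot\nabla a)+\psi''\,Av\cdot v\le CW^\kappa . \qedhere
\]
\end{proof}

\section{Estimates in the supercritical regime}

\subsection{Stability in weighted $L^1$}

The quantity $u\Phi'(u)-\Phi(u)$ vanishes for $\Phi(u)=|u|$. In $L^1$, the reaction term thus drops out of \eqref{eq:Phi}.

\begin{lemma}\label{lem:L1}
For $0\le t\le1$ we have $N(t)\le Cm$. Consequently, for $\delta_0$ small,
\begin{equation}\label{eq:Z}
\int FW^{3/4}\le C,\qquad Z:=\int\omega F\ge c,\qquad 0\le t\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:Phi} with $\kappa=\frac34$ and $\Phi(s)=\sqrt{s^2+\eps^2}-\eps$. This function satisfies $\Phi''\ge0$, $|\Phi'|\le1$ and $0\le s\Phi'-\Phi\le\eps$. By \eqref{eq:S} we have $\int|S|W^{3/4}\le CN$. Integrating \eqref{eq:Phi} in time and letting $\eps\to0$, we find
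\[
N(t)\le N(0)+C\int_0^tN(s)\ud s,\qquad N(0)\le m\int\M_\delta\,e^{3|v|^2/8}\ud v\le Cm .
\]
Gr\"onwall's lemma gives the first claim. The bounds \eqref{eq:Z} follow from $F=\M+u$ and $\omega\le1$.
\end{proof}

\subsection{A time of bounded entropy dissipation}

The $H$-theorem states that $\int_0^\infty D\ud t\le H(F_{in})$, where $H(F)=\int\big(F\log\frac F\M-F+\M\big)\ud v\ge0$ and
\[
D=\frac12\iint\frac{\big|\Pi(v-w)\big(\nabla\log F(v)-\nabla\log F(w)\big)\big|^2}{8\pi|v-w|}\,F(v)F(w)\ud v\ud w .
\]
The next lemma is the radial case of Desvillettes' inequality \cite{D}.

\begin{lemma}\label{lem:D}
For $0<t\le1$ we have $\displaystyle I:=\int\jap v^{-3}\frac{|\nabla F|^2}F\ud v\le C(1+D)$.
\end{lemma}

\begin{proof}
Write $\nabla\log F(v)=-\beta(v)v$ with $\beta$ radial, so that $I=\int\omega F\beta^2$. We use $\Pi(v-w)v=\Pi(v-w)w$, and then the lower bound in \eqref{eq:coef} for $G(w)=F(w)(\beta(v)-\beta(w))^2$. With $K$ as in \eqref{eq:K}, this gives
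\begin{align*}
D&=\frac12\iint K(v,w)\,\big(\beta(v)-\beta(w)\big)^2F(v)F(w)\\
&\ge\frac1{24\pi}\iint\big(\beta(v)-\beta(w)\big)^2(\omega F)(v)\,(\omega F)(w)
=\frac1{12\pi}\Big(ZI-\Big(\int\omega F\beta\Big)^2\Big).
\end{align*}
Finally $\int\omega F\beta=-\int\jap v^{-3}v\cdot\nabla F=3\int\jap v^{-5}F$ is bounded, and $Z\ge c$ by \eqref{eq:Z}.
\end{proof}

\begin{lemma}\label{lem:good}
There is $t_0\in(0,\tau)$ such that $y(t_0)\le Cm^{1/2}$.
\end{lemma}

\begin{proof}
Let $b=m\M_\delta$. Since $\M\log(1+b/\M)\le b$ and $b/\M\le\delta^{-3/2}$,
\[
H(F_{in})\le\int b\log(1+b/\M)\ud v\le m\log(1+\delta^{-3/2})=\tau .
\]
Hence $D(t_0)\le1$ for some $t_0\in(0,\tau)$, and $I(t_0)\le C$ by Lemma \ref{lem:D}. We work at this time.

In the unit ball, Sobolev's inequality gives $\|F\|_{L^3(B_1)}=\|\sqrt F\|_{L^6(B_1)}^2\le C(1+I)\le C$. Therefore
\[
\int_{B_1}u^2W\le C\|u\|_{L^1}^{1/2}\|u\|_{L^3(B_1)}^{3/2}\le Cm^{1/2}.
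\]
For $r=|v|\ge1$ we integrate along a ray. As $W$ is increasing in $r$, \eqref{eq:Z} gives
\[
F(r)W(r)^{1/4}\le\int_r^\infty|F'(s)|\,W(s)^{1/4}s^2\ud s\le\int|\nabla F|\,W^{1/4}\ud v
\le I^{1/2}\Big(\int\jap v^3W^{1/2}F\ud v\Big)^{1/2}\le C .
\]
So $|u|W^{1/4}\le C$ outside $B_1$, and $\int_{B_1^c}u^2W\le CN\le Cm$.
\end{proof}

\section{ODE argument and conclusion}

At time $t_0$ the perturbation is small in a subcritical norm, so the diffusion absorbs the reaction term. Nash's argument then transfers the size $m$ from $L^1$ to $L^2$.

\begin{lemma}\label{lem:Nash}
If $\delta_0$ is small, then $y(t)\le Cm^2(t-t_0)^{-3/2}$ for $t_0<t\le1$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:Phi} with $\kappa=1$ and $\Phi(s)=s^2$. Since $\nabla u$ is parallel to $v$, \eqref{eq:coef} and \eqref{eq:Z} give $A[F]\nabla u\cdot\nabla u\ge c\jap v^{-3}|\nabla u|^2$. Moreover $F\le C+|u|$, and $\int S^2W\le Cy$ by \eqref{eq:S} and $\|u\|_{L^1}^2\le Cy$. Thus
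\begin{equation}\label{eq:energy}
y'\le Cy-c\int\jap v^{-3}|\nabla u|^2W+\int|u|^3W .
\end{equation}
Let $X=\|uW^{1/3}\|_{L^6}^2$. Sobolev's inequality, with $|\nabla W|\le|v|W$, and H\"older's inequality give
\begin{align}
X&\le C\int\big(|\nabla u|^2+|v|^2u^2\big)W^{2/3}\le C\int\jap v^{-3}|\nabla u|^2W+Cy,\label{eq:Sob}\\
\int|u|^3W&\le\|uW^{1/2}\|_{L^2}\,\|W^{-1/6}\|_{L^6}\,X\le Cy^{1/2}X,\label{eq:cubic}\\
y&=\int\big(|u|W^{3/4}\big)^{4/5}\big(|u|W^{1/3}\big)^{6/5}\le N^{4/5}X^{3/5}.\label{eq:interp}
\end{align}
By \eqref{eq:energy}, \eqref{eq:Sob} and \eqref{eq:cubic}, there are absolute constants $C_1,c_1,\eta_1>0$ such that
\[
y'\le C_1y-c_1X\qquad\text{whenever }y\le\eta_1 .
\]
Lemma \ref{lem:good} allows us to choose $\delta_0$ so that $e^{C_1}y(t_0)<\eta_1$. Then $y$ cannot reach $\eta_1$ on $[t_0,1]$, and the inequality holds on this whole interval.

By \eqref{eq:interp} and Lemma \ref{lem:L1}, $X\ge c\,m^{-4/3}y^{5/3}$. The function $z=e^{-C_1t}y$ is positive, because $\int u=m$, and it satisfies
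\[
z'\le-c\,m^{-4/3}z^{5/3},\qquad\text{that is,}\qquad\big(z^{-2/3}\big)'\ge\tfrac23\,c\,m^{-4/3}.
\]
Integration from $t_0$ to $t$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence and uniqueness are given by Theorem \ref{thm:GS}, and \eqref{eq:main1} by Lemma \ref{lem:L1}. If $t\ge2\tau$ then $t-t_0\ge t/2$, so Lemma \ref{lem:Nash} gives \eqref{eq:main2}.

It remains to prove \eqref{eq:main3}. We have $\rho=1+m$ and $1-m\le\theta\le1$, and the map $(\rho,\theta)\mapsto\rho\M_\theta\in L^2_\M$ is Lipschitz near $(1,1)$. Together with \eqref{eq:main2}, this yields
\[
\|F(t^*)-\M_{eq}\|_{L^2_\M}\le Cm .
\]
Set $\sigma=\theta^{3/2}/\rho\le1$ and $\widetilde F(s,v)=\sigma F(t^*+\sigma s,\sqrt\theta\,v)$. This function solves the Landau-Coulomb equation, and the same rescaling takes $\M_{eq}$ to $\M$. In particular $\widetilde F$ has the mass, momentum and energy of $\M$. As $\theta\ge\frac12$,
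\[
\big\|e^{|v|^2/8}\big(\widetilde F(0)-\M\big)\big\|_{L^2}\le C\|F(t^*)-\M_{eq}\|_{L^2_\M}\le Cm .
\]
For $\delta_0$ small, Theorem \ref{thm:CM} applies to $\widetilde F$. In the original variables it gives
\[
\|F(t)-\M_{eq}\|_{L^2}\le Cm\,e^{-\lambda(t-t^*)^{2/3}},\qquad t\ge t^* .
\]
Since $t^{2/3}\le(t-t^*)^{2/3}+1$, this is \eqref{eq:main3} with $\lambda_0=\lambda$.
\end{proof}

\end{document}
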